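# Phase separation of crystal surfaces: the end of a sharp edge in the lattice gas model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the equilibrium shape of the lattice gas model for crystals with the sodium chloride structure, in its solid-on-solid limit. It has been proposed that a sharp edge of this crystal ends in a conical point, so that an unstable surface separates into a continuum of orientations. The alternative proposed was a ridge entering the rounded region. Both pictures assume that the facets are bounded by the lines on which an isolated step has zero free energy. We determine exactly which part of these lines belongs to the crystal, and show that it never includes the end of the edge. We also prove that the corner rounds between $5.77J_2$ and $6.72J_2$, below the single-step value $7.1124J_2$. At high temperature we obtain the rescaled shape near the end of the edge in closed form. In this shape the edge ends at a three-phase point, and an unstable surface separates into two or three explicitly given orientations.

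## I. Introduction

A surface whose orientation is missing from the equilibrium crystal shape (ECS) breaks up into hills and valleys [1]. The orientations that result are those which meet at the corresponding edge or corner of the ECS. To know how a surface phase separates, one therefore needs the singularities of the shape.

Shore and Bukman [2] examined this question for the simple cubic lattice gas with nearest-neighbor attraction $J_1$ and next-nearest-neighbor repulsion $J_2$. They worked mainly in the limit $J_1\to\infty$, the [111] restricted solid-on-solid (RSOS) model [3,4]. Above the corner-rounding temperature $T_{\rm CR}$, each sharp edge runs into a rounded region. By analogy with the six-vertex model [5], they argued that the edge probably ends in a *conical point*, where a one-parameter family of orientations coexists. Their second candidate was a *ridge* continuing into the rounded region. Their simulations did not decide the matter. In both scenarios the surfaces next to a facet consist of widely spaced steps, so the facet boundaries were computed from the free energy of one step. The same reasoning gives $T_{\rm CR}=7.1124J_2$.

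Later work cast doubt on this picture. Neergaard and den Nijs [6] traced the six-vertex conical point to a stochastic transfer matrix. Davidson and den Nijs [7] studied body-centered solid-on-solid models numerically. They found ridges for some couplings and first-order facet boundaries for others.

The [111]-RSOS model is also the constrained triangular Ising antiferromagnet with second-neighbor coupling. In that setting Korshunov [8] proved $T_{\rm CR}\le7.54J_2$ and conjectured that the true value lies below $7.1124J_2$. Simulations by Smerald, Korshunov, and Mila [9] give $6.39J_2$. Smerald and Mila [10] studied a tricritical point on a symmetry line by simulation and perturbation theory. Most recently, Giuliani, Mastropietro, Renzi, and Toninelli [11] proved the Pokrovsky–Talapov law for weakly interacting dimers near the midpoint of a facet boundary. Their analysis excludes the ends of that boundary, which are our main concern.

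Here we treat the [111]-RSOS model itself, without relying on integrability or simulation. Section II defines the model and states the results. Section III deals with the facet boundary. Section IV deals with the end of the edge and with the corner. Section V summarizes what has and has not been established.

## II. Equilibrium crystal shape

A configuration is a tiling of the plane by rhombi of types $a,b,c$, the projections of [100], [010], and [001] plaquettes. Every border between unlike rhombi costs $2J_2$. We write

$$w=e^{-2J_2/T},\qquad z=w^2,\qquad \epsilon=1-z,$$

and also use $a,b,c$ for the fugacities of the rhombi.

A *state* $\mu$ is a translation-invariant probability measure on tilings. Let $n_a,n_b,n_c$ be its fractions of the three types, so that its orientation is $[n_a,n_b,n_c]$. Let $S$ and $e$ be its entropy and number of unlike borders per rhombus. Define

$$F(\mu)=S+e\ln w+n_a\ln a+n_b\ln b+n_c\ln c,\qquad P(a,b,c)=\max_\mu F(\mu).\tag{1}$$

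Then $P$ is the logarithm of the partition function per rhombus, and the maximizers are the equilibrium states [12].

By the Wulff construction, the crystal near one corner is the region $P\le0$ in the coordinates $(\ln a,\ln b,\ln c)$. It lies in the octant $a,b,c\le1$, and its [100] facet is the section $a=1$. The sharp edge is $a=b=1$, $c\le c_*$, where $c_*$ is the largest $c$ with $P(1,1,c)=0$. Since $P$ is nondecreasing in $T$, the corner is sharp up to $T_{\rm CR}$, the largest $T$ with $P(1,1,1)=0$.

We view a tiling as a system of steps on the [100] facet, followed from row to row. Write $\eta_u=1$ if site $u$ of a row holds a step, and $\eta_u=0$ if it holds an $a$ rhombus. In each row a step either *stays* ($v=0$, a $b$ rhombus) or *hops* one site to the right ($v=1$, a $c$ rhombus). Two steps never share a site.

A step has two lateral borders per row and one more border at each turn. Steps on adjacent sites which make the same move are *in contact*, and this removes two unlike borders. At $a=1$ the weight is therefore a factor $1/z$ for each contact, times a factor

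$$M(v,v')=z\begin{pmatrix}b&wc\\ wb&c\end{pmatrix}_{vv'}\tag{2}$$

for each pair of successive moves of a step.

An isolated step has zero free energy when the largest eigenvalue $\lambda$ of $M$ equals 1. This *single-step line* is

$$AB=z,\qquad A=\frac1{zb}-1>0,\quad B=\frac1{zc}-1>0.\tag{3}$$

It reaches $b=1$ at

$$c_1=\frac{\epsilon}{z(\epsilon+z^2)}.\tag{4}$$

Both scenarios of Ref. [2] place the end of the edge at $c_1$. The condition $c_1=1$ gives the temperature $7.1124J_2$.

We will prove three statements.

**(1) The facet boundary.** *Take a point of the line (3) with $b,c\le1$, and put $m=1+A+B$. This point lies on the boundary of the facet if and only if*

$$\Phi\equiv-z\epsilon m^3+z^2(2z-1)m^2+(z^4+z^2-z+1)m+z(2z^2-3z+2)\ge0.\tag{5}$$

*Where (5) holds, the rounded surface joins the facet tangentially. At $b=1$ it fails for every $T$.*

**(2) The edge and the corner.** *At every temperature $c_*<c_1$, with the explicit bounds (17) below. Moreover,*

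$$4J_2/\ln2\le T_{\rm CR}<6.72J_2.\tag{6}$$

**(3) The shape at high temperature.** *Put $a=e^{-\epsilon^4X}$, $b=e^{-\epsilon^4Y}$, and $c=c_1e^{\epsilon^3\zeta}$, and write the crystal as $X,Y\ge0$, $\zeta\le Z_\epsilon(X,Y)$. As $\epsilon\to0$,*

$$Z_\epsilon(X,Y)\to Z(X,Y)=\min_{0\le\rho\le1}\left[\frac X\rho+\frac Y{1-\rho}-\rho(1-\rho)\right],\tag{7}$$

*uniformly on bounded subsets of the closed quadrant. A term with zero numerator is read as zero.*

All three proofs use a standard formula for the entropy [13]. Let the *past* of a site consist of all earlier rows and the sites to its right in its own row. Then $S$ is the conditional entropy of the rhombus at a site given its past. Let $p^\mu$ be the conditional probability of a hop. A *rule* is any assignment of a hop probability $p$ to each past. For any rule which gives every allowed move a positive probability,

$$S=-\big\langle\ln(\text{probability of the actual move under the rule})\big\rangle-K,\tag{8}$$

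where brackets denote averages in $\mu$ and

$$K=\Big\langle p^\mu\ln\frac{p^\mu}{p}+(1-p^\mu)\ln\frac{1-p^\mu}{1-p}\Big\rangle\ge0 .$$

## III. The facet boundary

On the line (3), a diagonal similarity transformation turns $M$ into a Markov matrix. In this Markov chain the odds of hopping are $A$ after a stay and $1/B$ after a hop. The transformation does not change the weight of a closed cycle of moves or the value of $F$, so we use the Markov form of $M$. We assume $a=1$ and $b,c\le1$.

### A. Two steps

We use a renewal argument of the kind familiar from wetting problems [14]. Call it a *collision* when two steps have just become adjacent, the left one having hopped and the right one having stayed. While the steps are apart, their distance is a nondegenerate walk with Markov increments and zero drift. It therefore leads to a collision with probability one.

Let $f_v$ be the total weight of all histories from a contact with move $v$ to the next collision, including the factor $1/z$ of the initial contact. Summing over the next move gives

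$$zf_0=\frac{f_0+A+A^2f_1}{(1+A)^2},\qquad zf_1=\frac{f_1+B+B^2f_0}{(1+B)^2}.\tag{9}$$

The total weight from one collision to the next is

$$R=\frac{z+Bf_0+Af_1}{(1+A)(1+B)}.\tag{10}$$

Put $D_A=z(1+A)^2+z-1$, and likewise $D_B$. Both are positive because $b,c\le1$. With $\Delta=D_AD_B-z(D_A+D_B)$, Eqs. (9) give

$$\Delta f_0=AD_B,\qquad \Delta f_1=BD_A .$$

Using $AB=z$, one finds that the polynomial in (5) is $\Phi=m\Delta-z(D_A+D_B)$. Hence (9) has a finite positive solution exactly when $\Delta>0$, and then

$$R=1-\frac{\Phi}{(m+z)\Delta}.\tag{11}$$

Suppose that $\Phi<0$. Then $R>1$, possibly $R=\infty$. For some $N$, the histories lasting at most $N$ rows already have total weight $R_N>1$. A sequence of $k$ of them has at most $(kN+1)^2$ possible values of its duration and displacement. For large $k$, some duration $L$ and some displacement therefore carry a total weight $\Omega>1$.

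Repeat such blocks independently along a pair of steps, and place independent pairs $L+4$ sites apart. The pairs never touch, so

$$P\ge\frac{\ln\Omega}{L(L+4)}>0.$$

The point thus lies outside the crystal. The same construction with single steps shows that $P>0$ whenever $\lambda>1$.

### B. Any number of steps

Now suppose that $\Phi\ge0$, so that $\Delta>0$ and $R\le1$, with $f_0,f_1$ the solution of (9). We must show that no larger bunch of steps, and no dense phase, does better than the flat facet.

First, at $b=1$ we have $m=1/z+z^2/\epsilon$. Substitution in (5) gives

$$\Phi=-\frac{\epsilon}{z^2}\left[\epsilon+z^2(\epsilon+z^2)\right]<0.\tag{12}$$

The same holds at $c=1$, so our assumption forces $b,c<1$. The first equation in (9) can be rearranged as

$$A(1+Af_1-f_0)=(1+A)(1/b-1)f_0,$$

and the second has the symmetric form. Consequently

$$f_0<1+Af_1,\qquad f_1<1+Bf_0.\tag{13}$$

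Since $F$ is affine, it suffices to consider ergodic states. If every site holds a step, all steps in a row move alike, so $S=0$ and $F\le n_b\ln b+n_c\ln c<0$. Otherwise each row splits into finite *clusters* of adjacent steps. Within a cluster, read from left to right, the previous moves $v_i$ have the form $1\cdots10\cdots0$. The next moves $v_i'$ must have the form $0\cdots01\cdots1$.

Set $W(0,0)=f_0$, $W(1,1)=f_1$, $W(0,1)=1$, and $W(1,0)=0$. For a cluster of $n$ steps define

$$Q=\frac{\sum_{v'}\prod_{i=1}^nM(v_i,v_i')\prod_{i=1}^{n-1}W(v_i',v_{i+1}')}{\prod_{i:\,v_i=v_{i+1}}zf_{v_i}}.\tag{14}$$

Take the rule under which clusters move independently, with probabilities proportional to the terms of the numerator. Each contact puts $f_v$ into a numerator in its own row and $zf_v$ into a denominator in the next row. The net factor is its true weight $1/z$. Equation (8) then gives

$$F(\mu)=\langle\ln Q\rangle-K,\tag{15}$$

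where the first term is the sum over clusters, taken per site. This identity holds for any positive $f_0,f_1$ and any $b,c$.

The numerator of (14) is an expectation $\mathsf E$ over independent moves $v_i'$, with hop odds $o_i\in\{A,1/B\}$. Note that $A<1/B$. Define

$$\phi(v)=\mathsf E\,W(v_1',v),\qquad \psi_i(v)=\mathsf E\Big[\prod_{k\ge i}W(v_k',v_{k+1}')\,\Big|\,v_i'=v\Big],$$

with $\psi_n=1$. Then

$$(1+o_1)[\phi(1)-\phi(0)]=1+o_1f_1-f_0,$$

$$(1+o_{i+1})[\psi_i(0)-\psi_i(1)]=f_0\psi_{i+1}(0)-o_{i+1}(f_1-1)\psi_{i+1}(1).$$

By (13) the first expression is positive. So is the second, by downward induction on $i$, because $o_{i+1}(f_1-1)<f_0$.

For $n\ge3$, then, $\phi$ is strictly increasing and $\psi_2$ is strictly decreasing. Hence

$$\mathsf E[\phi(v_2')\psi_2(v_2')]<\mathsf E\phi\;\mathsf E\psi_2 .$$

Repeating the argument, the numerator of (14) is less than $\prod_i\mathsf E\,W(v_i',v_{i+1}')$. By (9) and (10), these factors equal $zf_0$, $zf_1$, or $R$ when $(v_i,v_{i+1})$ is $(0,0)$, $(1,1)$, or $(1,0)$, respectively.

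We conclude that $Q\le1$ for every cluster, with $Q<1$ for $n\ge3$. Thus $P=0$. The point is on the boundary of the facet, since increasing $b$ makes $\lambda>1$.

An equilibrium state must have $K=0$, so it evolves by the cluster rule. Under that rule any three consecutive steps form a cluster with positive probability, which would make (15) negative. The flat facet is therefore the only equilibrium state. It follows that $P$ is differentiable there and that the crystal has a unique tangent plane. This proves statement (1).

### C. The smooth arc

The coefficients of $\Phi$, as a polynomial in $m$, change sign exactly once. Condition (5) therefore reads $m\le m_*(T)$, where $m_*$ is the only positive root. Along the line (3), $m$ takes its minimum $1+2w$ at $b=c$ and increases toward both ends.

The single-step part of the facet boundary is thus one symmetric arc, which by (12) stops short of the sharp edges. Setting $m=1+2w$ shows that the arc exists precisely when

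$$2w^5+5w^4+2w^3-2w^2-2w-1\ge0,$$

that is, for $T\ge9.57\ldots J_2$. At lower temperatures an isolated step has strictly positive free energy along the entire facet boundary.

## IV. The end of the sharp edge

### A. Arbitrary temperature

We now show that the model differs from a stochastic process by a single local term. Move the steps of a row in order from right to left. A step is *blocked* if the site on its right holds a step that stays, and *free* otherwise. For a free step, let $\kappa\in\{0,1,2\}$ count how many of the following hold:

- The step hopped in the previous row.
- The site on its right holds a step that is now hopping.

We call the case $\kappa=2$ a *tie*, and write $n_{\rm tie}$ for the density of ties.

Charge each contact to its left member. The two kinds of turn are equally frequent, so we may charge $z$ for a turn from staying to hopping and nothing for the reverse. Apart from fugacities, a blocked stay then has weight 1, a free stay has weight $z$, and a hop has weight $z^{2-\kappa}$. Define

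$$N_0=z^2/\epsilon,\qquad N_1=z+z^3/\epsilon=1/c_1,\qquad N_2=1+z^3/\epsilon .$$

Consider the rule under which a free step hops with probability $p_\kappa=z^{2-\kappa}/N_\kappa$ and stays with the complementary probability $zN_0/N_\kappa$.

The ratio of weight to probability is $N_\kappa$ for a hop and $N_\kappa/N_0$ for a free stay. A step has $\kappa=0$ exactly when its previous move was a free stay. The factors $N_0$ therefore cancel on average, and the cases $\kappa=1,2$ together have density $n_c$. In particular $n_{\rm tie}\le n_c$. Equation (8) now yields, for every state,

$$F(\mu)=n_a\ln a+n_b\ln b+n_c\ln\frac c{c_1}+\gamma\,n_{\rm tie}-K,\tag{16}$$

where $\gamma=\ln(N_2/N_1)=\ln(1+\epsilon c_1)>0$.

In the appendix we construct states $\mu_\rho$, for $0<\rho<1$, which have $K=0$. If $\gamma$ were zero, they would all coexist at $(1,1,c_1)$ and form a conical point. The reward for ties destroys this degeneracy. For $\rho=1/2$ the appendix gives

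$$\frac{n_{\rm tie}}{n_c}=\chi\equiv\frac{N_2}{[1+zw/(1-w)]^2}.$$

Using this state in (16) bounds $c_*$ from above. The inequalities $K\ge0$ and $n_{\rm tie}\le n_c$ bound it from below. Together they give

$$c_1e^{-\gamma}\le c_*\le c_1e^{-\gamma\chi}<c_1.\tag{17}$$

The proposed conical point thus lies outside the crystal at every temperature.

At the true end of the edge an equilibrium state has $F=0$. Equations (16) and (17) then force $n_{\rm tie}\ge\chi n_c$. The two steps in a tie are adjacent, so the surfaces of widely spaced steps assumed in Ref. [2] do not coexist there.

### B. The corner

At $T=6.72J_2$ we have $z=0.55143$, $\ln c_1=0.0777$, $\gamma=0.3953$, and $\chi=0.2047$. Then (17) gives $\ln c_*<-0.003$, so the corner is already rounded.

For the lower bound in (6), take $a=b=c=1$ and $z=1/2$. Use (15) with the original matrix (2) and with $f_0=f_1=f=w/(1-w)=1+\sqrt2$.

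Consider a cluster of $n=j+k$ steps, of which $j$ have just hopped and $k$ have just stayed. If the first $i$ steps now stay, there are $n-|i-j|$ turns. Summing over $i$ in (14) gives

$$Q=\begin{cases}z\,(2+w^n-w^{n-1}),& jk=0,\\[2pt] z^2\left[2f(w^j+w^k)-(1+2f)w^{j+k}\right],& j,k\ge1.\end{cases}$$

The first expression is less than 1. The second increases with $w^j$ and $w^k$, because $2f>(1+2f)w$. Its largest value is therefore at $j=k=1$, where it equals $(5/2+\sqrt2)/4<1$. Fully occupied states again have $F\le0$. Hence $P(1,1,1)=0$ at $T=4J_2/\ln2$, which completes statement (2).

### C. High temperature

#### 1. Derivation of the shape

As $\epsilon\to0$, we have $\gamma=\epsilon^2[1+O(\epsilon)]$ and $p_\kappa=\epsilon[1+O(\epsilon)]$. For $n_c>0$, Eq. (16) becomes

$$\frac{F}{\epsilon^3n_c}=\zeta-X\frac{\epsilon n_a}{n_c}-Y\frac{\epsilon n_b}{n_c}+\frac{\gamma}{\epsilon^2}\,\frac{n_{\rm tie}}{\epsilon n_c}-\frac{K}{\epsilon^3n_c}.\tag{18}$$

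We allow $X,Y\ge0$ to depend on $\epsilon$, provided that they converge. This will give the uniformity claimed in (7).

For the states $\mu_\rho$, the appendix shows that

$$\frac{\epsilon n_a}{n_c}\to\frac1\rho,\qquad\frac{\epsilon n_b}{n_c}\to\frac1{1-\rho},\qquad\frac{n_{\rm tie}}{\epsilon n_c}\to\rho(1-\rho).\tag{19}$$

Hence $\limsup Z_\epsilon\le Z$.

For the converse, note that states with $n_c=0$ have $F\le0$. It is therefore enough to take any sequence of states with $n_c>0$ and $F\ge0$, with $\zeta$ converging, and to show that its limit satisfies $\zeta\ge Z$. To locate the facets themselves we must allow $n_c$ to be arbitrarily small, so all errors will be measured relative to $n_c$.

*Hop probabilities.* Equation (16) gives $K=O(\epsilon^2n_c)$. Let $H_u$ be the event of a hop from site $u$, and $V_u$ the event $\eta_u\eta_{u+1}=10$. Let $p(u)$ be the probability that the rule gives to $H_u$.

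Relative entropy dominates $(\sqrt{p^\mu}-\sqrt p)^2$. For any event $E$ in the past of $u$, the triangle inequality therefore gives

$$\left|\mu(E\cap H_u)^{1/2}-\langle1_E\,p(u)\rangle^{1/2}\right|\le K^{1/2}=O(\epsilon\sqrt{n_c}).$$

If $\mu(E)\le n_c$, it follows that

$$\mu(E\cap H_u)=\langle1_E\,p(u)\rangle+O(\epsilon^{3/2}n_c)=O(\epsilon n_c).\tag{20}$$

In particular, hops from two given sites of one row occur together with probability $O(\epsilon n_c)$.

For general $E$ we use instead $\mu(E\cap H_u)\le n_c$. A step at $u$ is free when either $V_u$ or $H_{u+1}$ occurs, and $\mu(H_{u+1})=n_c$. Thus

$$\mu(E\cap H_u)=\epsilon\,\mu(E\cap V_u)+O(\epsilon n_c).\tag{21}$$

Let $\nu_\epsilon$ be the law of one row $\eta$, multiplied by $\epsilon/n_c$. By (21), $\nu_\epsilon(10)=\nu_\epsilon(01)\to1$. Every nonconstant word contains 10 or 01. Along a subsequence, therefore, $\nu_\epsilon$ has a translation-invariant limit $\nu$ on all nonconstant words.

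*Ties.* Let $E$ be the event that a step has just hopped to site $-1$. Then $\mu(E)=n_c$, and applying (20) at sites 0 and 1 gives

$$n_{\rm tie}=\mu(E\cap H_0)=\epsilon\,\mu(E\cap V_0)+o(\epsilon n_c).$$

Apart from double hops, $E\cap V_0$ means that the previous row read 1010 on sites $-2,\dots,1$ and that the step at $-2$ hopped. By (21),

$$n_{\rm tie}/(\epsilon n_c)\to\nu(1010).\tag{22}$$

*The limiting measure.* Let $g>0$ be a function of $\eta_1,\dots,\eta_\ell$, and let $\eta^u$ be $\eta$ with sites $u$ and $u+1$ exchanged. The mean of $\ln g$ is the same in successive rows. Dividing this equality by $n_c$ and using (20) and (21), we obtain

$$\sum_{u=0}^{\ell}\nu\!\left[1_{V_u}\ln\frac{g(\eta^u)}{g(\eta)}\right]=0.\tag{23}$$

This is stationarity for the totally asymmetric exclusion process. Its translation-invariant stationary probability measures are known [15], but $\nu$ may have infinite mass. We therefore argue directly, adapting Holley's entropy method [16].

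Choose $g(\omega)=\nu(\omega)+\delta$ on nonconstant words of length $\ell$, and $g=1$ on the two constant words. Then $\sum_\omega g(\omega)\le2\ell+2^\ell\delta$.

In the term $u=0$ of (23), a word $\omega$ beginning with 0 carries the weight $\nu(1\omega)\le g(\omega)$, and these weights sum to 1. By Jensen's inequality this term is at most $\ln\sum_\omega g(\omega)$. The same bound holds for $u=\ell$. Letting $\delta\to0$ gives

$$\sum_{u=1}^{\ell-1}\ \sum_{\omega\in V_u}\nu(\omega)\ln\frac{\nu(\omega)}{\nu(\omega^u)}\le2\ln2\ell .$$

Each inner sum is a relative entropy between two probability laws, those of the surroundings of a 10 and of a 01. It is nonnegative and cannot increase when sites are discarded. Let $d_r$ be its value when $r$ sites are kept on each side. Then $(\ell-2r-1)d_r\le2\ln2\ell$ for all large $\ell$, so $d_r=0$.

Thus $\nu(\omega)$ is unchanged by permutations of the letters of $\omega$. Apply de Finetti's theorem to the surroundings of a 10. It gives a probability measure $\Gamma$ on $[0,1]$ such that a word with $j\ge1$ ones and $k\ge1$ zeros has

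$$\nu(\omega)=\int\rho^{j-1}(1-\rho)^{k-1}\,d\Gamma(\rho).\tag{24}$$

*Conclusion.* Equation (24) gives $\nu(1010)=\int\rho(1-\rho)\,d\Gamma$. Also, $n_a\ge\sum_{k\ge1}\mu(10^k)$ and $n_b+n_c\ge\sum_{k\ge1}\mu(1^k0)$, where a power denotes a repeated letter. Fatou's lemma then gives

$$\liminf\frac{\epsilon n_a}{n_c}\ge\int\frac{d\Gamma}\rho,\qquad\liminf\frac{\epsilon n_b}{n_c}\ge\int\frac{d\Gamma}{1-\rho}.$$

Insert these bounds and (22) into (18), and use $F\ge0$ and $K\ge0$. We find

$$\zeta\ge\int\left[\frac X\rho+\frac Y{1-\rho}-\rho(1-\rho)\right]d\Gamma(\rho)\ge Z(X,Y).\tag{25}$$

This proves statement (3).

The bracket in (25) is strictly convex, so it has a unique minimizer $\rho(X,Y)$. For equilibrium states on the crystal surface, (25) is an equality, and $\Gamma$ is concentrated at this minimizer. At the end of the edge, therefore, *every* sequence of equilibrium states with $n_c>0$ has the local structure (24) with the single value $\rho=1/2$. A conical point of the six-vertex type would allow every $\rho$.

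#### 2. Phase separation

The limiting shape has the slopes $\partial_XZ=1/\rho$ and $\partial_YZ=1/(1-\rho)$, which correspond to the orientation $[1/\rho,1/(1-\rho),\epsilon]$. The edge ends at $Z(0,0)=-1/4$, so

$$\ln(c_*/c_1)=-\tfrac14\epsilon^3+o(\epsilon^3).$$

Three surfaces meet there: [100], [010], and $[2,2,\epsilon]$.

On the plane $X=0$ of the [100] facet, the minimizer is positive for $Y<1$. This part of the facet boundary is the curve

$$Y=(1-\rho)^2(1-2\rho),\qquad\zeta=(1-\rho)(1-3\rho),\qquad0<\rho\le\tfrac12 .$$

Here $\partial_XZ$ is finite, so the rounded surface meets the facet at an angle and the boundary is first order. For $Y\ge1$ the minimizer is $\rho=0$, and the boundary is the smooth single-step line $\zeta=Y$. There is no ridge, because the minimizer is unique.

The changeover at $Y=1$ can be checked against Sec. III. Expanding (5) along the line (3) gives $\Phi=\epsilon(Y-1)+o(\epsilon)$, in agreement.

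We can now read the limiting shape as a phase diagram. Consider a surface $[h,k,\epsilon l]$ with $h\ge k>0$ and $l>0$, in the unstable range $l/h+l/k<1$.

- If $k>2l$, it separates into [100], [010], and $[2,2,\epsilon]$, according to
$$[h,k,\epsilon l]=(h-2l)[1,0,0]+(k-2l)[0,1,0]+l\,[2,2,\epsilon].$$
- If $k\le2l$, it separates into [100] and the single orientation $[kl/(k-l),\,k,\,\epsilon l]$.

The calculation also shows how special a conical point is. Give ties an additional local energy, so that $\gamma=\sigma\epsilon^2$ for a fixed real $\sigma$. The proof of (7) is unchanged, except that the last term becomes $-\sigma\rho(1-\rho)$.

For $\sigma>0$ we obtain the three-phase point just described. For $\sigma<0$ there are two minimizers along $0<X=Y<|\sigma|/16$, which is a ridge. The conical point occurs only at $\sigma=0$. The two generic shapes are of the types seen numerically in Ref. [7], and the [111]-RSOS model has $\sigma=1$.

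## V. Summary and conclusions

In the [111]-RSOS model, the single-step line belongs to the crystal exactly where two steps fail to bind. This condition is the cubic inequality (5). It is violated near the sharp edge at every temperature, so neither scenario of Ref. [2] holds in the form proposed there. The corner rounds strictly below the single-step temperature, as Korshunov conjectured, and the interval (6) contains the Monte Carlo value.

At high temperature the shape near the end of the edge is given by (7). In it, an unstable surface separates into at most three orientations. The continuous degeneracy behind the proposed analogy with XY phase ordering is lifted by a free energy of order $T\epsilon^4$ per rhombus. The smallness of this term may explain why the simulations of Ref. [2] were inconclusive.

Some questions remain open. Statements (1) and (2) hold at finite temperature, but the jumps in slope are established only for the limiting shape. We have not proved that they stay perfectly sharp at nonzero $\epsilon$, although any rounding must vanish on the scale of (7). We have also not treated finite $J_1$ or the kinetics of the separation.

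## Appendix: Stationary states of the hopping rule

The rule of Sec. IV A is related to exclusion processes with generalized update [17], but it also remembers the previous move. We find stationary states by the corner-flipping argument used in last-passage percolation [18].

Number the steps $i$ from right to left. Let hop $(i,j)$ take step $i$ from site $j-i$ to site $j-i+1$, and let it occur in row $\tau(i,j)+j$. The allowed configurations are those in which

$$I=\tau(i,j)-\tau(i-1,j),\qquad J=\tau(i,j)-\tau(i,j-1)$$

are nonnegative. Before this hop, its target site is vacant for $I$ rows and the step stays for $J$ rows. Each $c$ rhombus is thus accompanied by $I$ rhombi of type $a$ and $J$ of type $b$.

The number of free stays before the hop is $\min(I,J)$, and a tie occurs exactly when $I=J$. Earlier hops fix the difference $I-J$. Given this difference, the rule selects $(I,J)$ with probability proportional to

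$$z^{\min(I,J)+1_{I>0}+1_{J>0}}.\tag{A1}$$

For $0<s<1$, define a distribution on $k=0,1,2,\dots$ by

$$\pi_s(k)=\frac{z^{1_{k>0}}s^k}{C_s},\qquad C_s=1+\frac{zs}{1-s}.$$

Its mean is $\bar k_s=zs/[(1-s)^2C_s]$. Take $s=z^\rho$ and $s'=z^{1-\rho}$. Since $ss'=z$, the product $\pi_s(I)\pi_{s'}(J)$ conditioned on $I-J$ is precisely (A1).

The earlier increments $\tau(i,j-1)-\tau(i-1,j-1)$ and $\tau(i-1,j)-\tau(i-1,j-1)$ also have the difference $I-J$. If they have the law $\pi_s\times\pi_{s'}$, then so does $(I,J)$.

Start with independent increments of these laws on the two axes of the quadrant $i,j\ge0$, and fill the quadrant one square at a time. By induction, the increments along the boundary of the filled region remain independent with the same laws. Every pair $(I,J)$ therefore has the law $\pi_s\times\pi_{s'}$.

An $N\times N$ block of hops, with its accompanying rhombi, covers a region of mean area $N^2(1+\bar k_s+\bar k_{s'})$ and mean perimeter $O(N)$. Average over the position of the origin in this region, and let $N\to\infty$ along a subsequence. The limit is a translation-invariant state $\mu_\rho$.

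Given the data on the axes, the same moves can be generated row by row, from right to left, with the probabilities $p_\kappa$. These depend only on neighboring rhombi, so they remain the conditional probabilities in the limit. Hence $K=0$, and

$$\frac{n_a}{n_c}=\bar k_s,\qquad\frac{n_b}{n_c}=\bar k_{s'},\qquad\frac{n_{\rm tie}}{n_c}=\sum_k\pi_s(k)\pi_{s'}(k)=\frac{N_2}{C_sC_{s'}}.$$

The choice $\rho=1/2$ gives $\chi$. As $\epsilon\to0$, both $C_s$ and $\bar k_s$ are asymptotic to $1/(\rho\epsilon)$, and likewise for $s'$ with $1-\rho$ in place of $\rho$. This gives (19).
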